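\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{\large\bf A SHORT PROOF OF CONVERGENCE AND OF THE EXPLICIT FORMULA FOR THE JOINT MOMENTS OF THE CIRCULAR JACOBI $\beta$-ENSEMBLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assiotis, Gunes and Soor proved that the rescaled joint moments of the characteristic polynomial of the Circular Jacobi $\beta$-ensemble and its derivative converge. They expressed the limit through a family of real random variables, whose even moments are explicit sums over partitions. We give a short proof of this theorem, in which every part comes from one integral identity for the zeros of a random rational function. The proof needs no classification of random interlacing arrays, no exchangeability, no previously known special case and no analytic continuation. It also gives the odd moments and allows complex parameters in the explicit formula. Finally, we extend the convergence to the remaining admissible parameters with non-negative derivative exponent.
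\end{abstract}

\section{Introduction}

Consider an $N\times N$ unitary matrix with eigenangles $\boldsymbol\theta=(\theta_1,\dots,\theta_N)\in[0,2\pi]^N$. The real-valued version of its characteristic polynomial $\prod_j(1-e^{\ii(u-\theta_j)})$ is
\[
\Psi_{\boldsymbol\theta}(u)=\prod_{j=1}^N 2\sin\frac{\theta_j-u}{2}.
\]
For $\beta>0$ and $\Re(\delta)>-\frac12$, the Circular Jacobi $\beta$-ensemble is the law of $\boldsymbol\theta$ with density proportional to
\[
\prod_{j<k}\left|e^{\ii\theta_j}-e^{\ii\theta_k}\right|^\beta\prod_{j=1}^N\left(1-e^{-\ii\theta_j}\right)^{\delta}\left(1-e^{\ii\theta_j}\right)^{\bar\delta}.
\]
Writing $\mathbf E_{N,\beta,\delta}$ for its expectation, we study the joint moments
\[
F_{N,\beta,\delta}(s,h)=\mathbf E_{N,\beta,\delta}\left[\left|\Psi_{\boldsymbol\theta}(0)\right|^{2s-2h}\left|\Psi'_{\boldsymbol\theta}(0)\right|^{2h}\right].
\]

The case $\beta=2$, $\delta=0$ is that of Haar measure. There the large $N$ behaviour was first investigated by Hughes \cite{Hughes}, with applications to Hardy's function in mind. Formulae as sums over partitions were found by Dehaye \cite{Dehaye} and Winn \cite{Winn}, and convergence for real exponents was proved by Assiotis, Keating and Warren \cite{AKW}. For general $\beta$ and $\delta=0$, Forrester \cite{Forrester} evaluated the limit when $s$ or $h$ is an integer. The theorem for general $\beta$, $\delta$ and real exponents is due to Assiotis, Gunes and Soor \cite{AGS}. Bothner and Wei \cite{BW} recently enlarged its range when $\beta=2$. Our aim is a short and self-contained proof of the theorem of \cite{AGS}.

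We first fix notation, and put $\gamma=\beta/2$ throughout. Let $\kappa$ be a partition, with size $|\kappa|$ and transpose $\kappa'$. The box $\Box$ in row $j$ and column $k$ has arm, leg, co-arm and co-leg lengths
\[
\alpha=\kappa_j-k,\qquad \ell=\kappa'_k-j,\qquad \alpha'=k-1,\qquad \ell'=j-1 .
\]
In products over $\Box\in\kappa$ we omit the argument $\Box$ from these four symbols. Let
\[
(x)_n=x(x+1)\cdots(x+n-1),\qquad [x]^{(\gamma)}_\kappa=\prod_{\Box\in\kappa}\left(x+\alpha'-\ell'/\gamma\right).
\]
With $G$ the Barnes function, define for $\Re(z)>-\gamma$, as in \cite{DHR},
\begin{multline*}
\Upsilon_\beta(z)=\gamma\log G\left(1+\tfrac z\gamma\right)-\left(z-\tfrac12\right)\log\Gamma\left(1+\tfrac z\gamma\right)+\frac{z^2}{\beta}+\frac z2\\
+\int_0^\infty\left(\frac1{2x}-\frac1{x^2}+\frac1{x(e^x-1)}\right)\frac{e^{-xz}-1}{e^{\gamma x}-1}\,dx .
\end{multline*}
For $\Re(\tau)>-\frac12$ set
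\[
A_\beta(\tau)=\Upsilon_\beta(1-\gamma+\tau+\bar\tau)-\Upsilon_\beta(1-\gamma+\tau)-\Upsilon_\beta(1-\gamma+\bar\tau)+\Upsilon_\beta(1-\gamma).
\]

\begin{thm}\label{Main}
Let $\beta>0$. There are real random variables $\X_\beta(\tau)$, indexed by $\tau\in\mathbb C$ with $\Re(\tau)>0$, with the following properties. If $s\in\mathbb R$, $\Re(\delta)>-\frac12$, $s+\Re(\delta)>0$ and $0\le h<s+\Re(\delta)+\frac12$, then
\begin{equation}\label{eq:conv}
\lim_{N\to\infty}\frac{F_{N,\beta,\delta}(s,h)}{N^{2s(s+\delta+\bar\delta)/\beta+2h}}
=F_{\beta,\delta}(s,0)\,2^{-2h}\,\E\left[\left|\X_\beta(s+\delta)\right|^{2h}\right]<\infty,
\end{equation}
where
\begin{equation}\label{eq:const}
F_{\beta,\delta}(s,0)=e^{A_\beta(s+\delta)-A_\beta(\delta)}.
\end{equation}
For real $\tau$ the law of $\X_\beta(\tau)$ is symmetric, and if $h\in\mathbb N\cup\{0\}$ and $\tau>h-\frac12$, then
\begin{equation}\label{eq:explicit}
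\E\left[\X_\beta(\tau)^{2h}\right]=(-1)^h\sum_{|\kappa|\le2h}\frac{(-2h)_{|\kappa|}2^{|\kappa|}}{[4\tau/\beta]^{(\gamma)}_\kappa}\prod_{\Box\in\kappa}\frac{\gamma\alpha'+\tau-\ell'}{(\gamma(\alpha+1)+\ell)(\gamma\alpha+\ell+1)}.
\end{equation}
\end{thm}

\begin{rmk}
This is \cite[Theorem 1.1]{AGS}, without its restrictions $s>-\frac13$ and $\Re(\delta)>-\frac13$, and with two misprints in the $h=0$ asymptotics corrected.

First, the term $2s(\delta+\bar\delta)/\beta$ belongs in the power of $N$ and not in the constant, as already observed in \cite{BW}. For instance, \eqref{eq:reduction} and \eqref{eq:Z} below give $F_{N,2,1}(1,0)=(N+2)^2(N+3)/12$, which has order $N^3$ and not $N$.

Second, $s$ must be replaced by $2s$ in the arguments of $\Upsilon_\beta$ printed in \cite{AGS}. The corrected constant \eqref{eq:const} agrees with the one in \cite{BW} for $\beta=2$ and with the one used in \cite{AN26} for $\delta=0$.
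\end{rmk}

\begin{rmk}
We prove \eqref{eq:explicit} in a form, \eqref{eq:general}, that covers complex $\tau$ and odd moments. In Section \ref{Range}, which is not needed for Theorem \ref{Main}, we show that \eqref{eq:conv} remains true for $-\frac12<s+\Re(\delta)\le0$. This confirms, for $h\ge0$, an expectation expressed in \cite{AGS}. We do not treat negative $h$.
\end{rmk}

We now describe the method and its sources. As in \cite{Winn,AKW,Forrester,AGS}, the problem is first reduced to the trace of a Hua--Pickrell ensemble. In \cite{AGS} the normalised trace is then shown to be a backward martingale by way of exchangeability, which is deduced from the classification of extremal interlacing arrays in \cite{AN21}. Formula \eqref{eq:explicit} is obtained there from Forrester's result for integer $\tau$, using de Finetti's theorem, a rationality argument in $\tau$ and Carlson's theorem in $\beta$. Forrester's own approach uses multivariate hypergeometric functions and analytic continuation from the Jacobi ensemble.

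Here all of this is replaced by one identity, Proposition \ref{Key}, which lowers the number of points by one. We apply it three times.
\begin{itemize}
\item Applied to the constant $1$, it gives the normalisation, and hence \eqref{eq:const}.
\item Applied to bounded functions, it couples the ensembles of all sizes. The martingale property then says only that each of $N+1$ identically distributed weights with sum $1$ has mean $1/(N+1)$.
\item Applied to Jack polynomials, it gives \eqref{eq:explicit} by a one-line induction.
\end{itemize}

The individual tools are known. Proposition \ref{Key} is Neretin's integral \cite[Lemma 2.2]{Neretin}, based on the change of variables of Dixon \cite{Dixon} and Anderson \cite{Anderson}; see also \cite{FRains}. Lemma \ref{Asymp} is essentially in \cite{DHR}. Lemma \ref{OO} is the integral formula of Okounkov and Olshanski \cite{OO}. The induction in Proposition \ref{Jack} adapts Warnaar's proof \cite{Warnaar} of Kadell's integral \cite{Kadell} to the Cauchy weight, and its conclusion can also be reached by the analytic continuation of \cite{FRahman}. Our contribution is to show that these tools suffice. We prove all of them below, so that only textbook facts are quoted: two classical beta integrals, standard properties of $\Gamma$ and $G$, backward martingale convergence, and the basic properties of Jack polynomials.

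\section{Preliminaries}

All complex powers are principal. Let $\W_N=\{\bx\in\mathbb R^N:x_1>\dots>x_N\}$, with $\W_0$ a single point. For $\bx\in\W_N$ write
\[
\Delta(\bx)=\prod_{j<k}(x_j-x_k),\qquad Q_\bx(z)=\prod_{k}(z-x_k),\qquad \xi_k=\frac{1+\ii x_k}{2}.
\]

\begin{defn}
For $a,b\in\mathbb C$ with $\Re(a+b)>-1$, let
\[
I_N^{a,b}[f]=\int_{\W_N}f(\bx)\,\Delta(\bx)^\beta\prod_{k=1}^N\xi_k^{-a-\gamma(N-1)-1}\,\bar\xi_k^{\,-b-\gamma(N-1)-1}\,d\bx,
\]
with $I_0^{a,b}[1]=1$. For $\Re(\tau)>-\frac12$ put $Z_N(\tau)=I_N^{\tau,\bar\tau}[1]$. The Hua--Pickrell measure $\mathfrak m_N^{(\tau)}$ is the probability measure on $\W_N$ with expectation $\E_N^{(\tau)}[f]=I_N^{\tau,\bar\tau}[f]/Z_N(\tau)$.
\end{defn}

Since $(x-y)^2\le(1+x^2)(1+y^2)$, the weight in $I_N^{a,b}$ is bounded by a constant times $\prod_k(1+x_k^2)^{-1-\Re(a+b)/2}$. So a polynomial is integrable if its degree in each variable is less than $\Re(a+b)+1$.

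\begin{prop}
If $\Re(\delta)>-\frac12$ and $0\le h<s+\Re(\delta)+\frac12$, then
\begin{equation}\label{eq:reduction}
F_{N,\beta,\delta}(s,h)=\frac{Z_N(s+\delta)}{Z_N(\delta)}\,2^{-2h}\,\E_N^{(s+\delta)}\left[\left|x_1+\dots+x_N\right|^{2h}\right].
\end{equation}
\end{prop}

\begin{proof}
Put $x_k=-\cot(\theta_k/2)$. Then $\xi_k=(1-e^{-\ii\theta_k})^{-1}$, and
\[
\left|e^{\ii\theta_j}-e^{\ii\theta_k}\right|=\frac{|x_j-x_k|}{2|\xi_j\xi_k|},\qquad d\theta_k=\frac{dx_k}{2|\xi_k|^2}.
\]
Thus the ordered points have law $\mathfrak m_N^{(\delta)}$. It remains to note that $|\Psi_{\boldsymbol\theta}(0)|=\prod_k|\xi_k|^{-1}$ and $\Psi'_{\boldsymbol\theta}(0)/\Psi_{\boldsymbol\theta}(0)=\frac12\sum_kx_k$.
\end{proof}

\begin{defn}
Let $(w_1,\dots,w_{N+1})$ have the Dirichlet law, with density proportional to $\prod_jw_j^{\gamma-1}$ on the simplex $\{w_j>0,\ \sum_jw_j=1\}$. Given $\by\in\W_{N+1}$, define a random $\bx\in\W_N$ by
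\begin{equation}\label{eq:w}
\frac{Q_\bx(z)}{Q_\by(z)}=\sum_{j=1}^{N+1}\frac{w_j}{z-y_j},
\end{equation}
and write $(\Lambda f)(\by)=\E[f(\bx)]$. The Markov kernel $\Lambda$ is the Dixon--Anderson kernel.
\end{defn}

The right side of \eqref{eq:w} changes sign between consecutive poles. Hence $\bx$ is well defined and interlaces $\by$, that is, $y_1>x_1>y_2>\dots>x_N>y_{N+1}$.

\begin{prop}\label{Key}
Let $N\ge0$ and $\Re(a+b)>-1$. Whenever $I_N^{a,b}[f]$ converges absolutely,
\[
I_{N+1}^{a,b}[\Lambda f]=K_N(a,b)\,I_N^{a,b}[f],
\]
where, for a constant $k_N>0$ depending only on $N$ and $\beta$,
\[
K_N(a,b)=k_N\frac{\Gamma(a+b+\gamma N+1)}{\Gamma(a+\gamma N+1)\Gamma(b+\gamma N+1)}.
\]
\end{prop}

\begin{proof}
For an interlacing pair $(\bx,\by)$, expand the reciprocal of \eqref{eq:w} in partial fractions:
\begin{equation}\label{eq:r}
\frac{Q_\by(z)}{Q_\bx(z)}=z-c-\sum_{k=1}^N\frac{r_k}{z-x_k}.
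\end{equation}
By the signs of the residues and the intermediate value theorem, interlacing pairs correspond bijectively to pairs $(\by,w)$ with $w$ in the simplex. They also correspond bijectively to triples $(\bx,c,r)$ with $c\in\mathbb R$ and $r\in(0,\infty)^N$. With $\Pi=\prod_{j,k}|y_j-x_k|$, the residues satisfy
\[
\prod_jw_j=\Pi/\Delta(\by)^2,\qquad \prod_kr_k=\Pi/\Delta(\bx)^2.
\]

The coefficient vectors of the polynomials $Q_\bx(z)/(z-x_k)=-\partial Q_\bx/\partial x_k$ have determinant $\pm\Delta(\bx)$, and likewise for $\by$. So Lebesgue measure on the coefficients of the monic polynomial $Q_\bx$ is $\Delta(\bx)\,d\bx$. For fixed $\by$, by \eqref{eq:w}, it is also $\Delta(\by)\,dw$, where $dw=dw_1\cdots dw_N$. In the same way \eqref{eq:r} gives $\Delta(\by)\,d\by=\Delta(\bx)\,dc\,dr$ for fixed $\bx$. Therefore
\begin{equation}\label{eq:measure}
\Delta(\by)^\beta\prod_jw_j^{\gamma-1}\,dw\,d\by=\Pi^{\gamma-1}\Delta(\bx)\Delta(\by)\,d\bx\,d\by=\Delta(\bx)^\beta\prod_kr_k^{\gamma-1}\,dc\,dr\,d\bx .
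\end{equation}

Now substitute $r_k=(1+x_k^2)u_k$ and $c=t+\sum_ku_kx_k$, and let $U=\sum_ku_k$. At $z=\ii$, equation \eqref{eq:r} reads
\[
\prod_j(1+\ii y_j)=(1+U+\ii t)\prod_k(1+\ii x_k).
\]
Principal powers respect this factorisation, because interlacing gives $|\sum_j\arctan y_j-\sum_k\arctan x_k|<\pi/2$. Put $\sigma=a+\gamma N+1$ and $\rho=b+\gamma N+1$, and apply \eqref{eq:measure} to $I_{N+1}^{a,b}[\Lambda f]$. The substitution contributes $\prod_k(4\xi_k\bar\xi_k)^\gamma$, which turns the exponents $-\sigma,-\rho$ into those of $I_N^{a,b}$. Up to a positive factor depending only on $N$ and $\beta$, we are left with $I_N^{a,b}[f]$ times
\begin{align*}
&\int_{(0,\infty)^N}\int_{\mathbb R}\left(\frac{1+U+\ii t}2\right)^{-\sigma}\left(\frac{1+U-\ii t}2\right)^{-\rho}dt\,\prod_ku_k^{\gamma-1}\,du\\
&\qquad=\frac{4\pi\,\Gamma(\sigma+\rho-1)}{\Gamma(\sigma)\Gamma(\rho)}\int_{(0,\infty)^N}(1+U)^{1-\sigma-\rho}\prod_ku_k^{\gamma-1}\,du\\
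&\qquad=4\pi\,\Gamma(\gamma)^N\,\frac{\Gamma(\sigma+\rho-1-\gamma N)}{\Gamma(\sigma)\Gamma(\rho)},
\end{align*}
by the beta integrals of Cauchy and Dirichlet. Fubini's theorem is justified by the same computation for $|f|$, with $a$ and $b$ both replaced by $\Re(a+b)/2$.
\end{proof}

Taking $(a,b)=(\tau,\bar\tau)$, first with $f=1$ and then with $f$ bounded, we obtain the following.

\begin{cor}\label{Consistent}
For $\Re(\tau)>-\frac12$ we have $\mathfrak m_{N+1}^{(\tau)}\Lambda=\mathfrak m_N^{(\tau)}$ and
\begin{equation}\label{eq:Z}
Z_N(\tau)=\prod_{j=0}^{N-1}K_j(\tau,\bar\tau).
\end{equation}
\end{cor}

\section{Proof of the convergence statement in Theorem \ref{Main}}

\subsection{The normalised trace}\label{Trace}

Fix $\tau$ with $\Re(\tau)>-\frac12$. By Corollary \ref{Consistent} and Kolmogorov's theorem, there is a sequence $\bx^{(N)}\sim\mathfrak m_N^{(\tau)}$, $N\ge1$, such that $\bx^{(N)}$ has conditional law $\Lambda(\bx^{(N+1)},\cdot)$ given $\F_{N+1}$. Here $\F_N=\sigma(\bx^{(N)},\bx^{(N+1)},\dots)$. Put
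\[
\T_N=\frac1N\left(x_1^{(N)}+\dots+x_N^{(N)}\right).
\]

\begin{prop}\label{Mart}
If $\Re(\tau)>0$, then $\T_N$ converges to a limit $\X_\beta(\tau)$, almost surely and in $L^p$ for every $1\le p<2\Re(\tau)+1$.
\end{prop}

\begin{proof}
Comparing coefficients in \eqref{eq:w} gives $\sum_kx_k=\sum_j(1-w_j)y_j$. By symmetry $\E[w_j]=1/(N+1)$, so $\E[\T_N\mid\F_{N+1}]=\T_{N+1}$. Iterating,
\begin{equation}\label{eq:mart}
\T_N=\E[\T_1\mid\F_N].
\end{equation}
The density of $\T_1$ is $O(|x|^{-2\Re(\tau)-2})$, so $\T_1\in L^p$. The backward martingale convergence theorem \cite{Kallenberg} now gives the claim.
\end{proof}

For real $\tau$ the measure $\mathfrak m_N^{(\tau)}$ is invariant under reflection in the origin. Hence every $\T_N$ is symmetric in law, and so is $\X_\beta(\tau)$.

\subsection{The normalisation constant}

\begin{lem}\label{Asymp}
For $\Re(\tau)>-\frac12$, as $N\to\infty$,
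\[
\log\frac{Z_N(\tau)}{Z_N(0)}=\frac{|\tau|^2}{\gamma}\log N+A_\beta(\tau)+o(1).
\]
\end{lem}

\begin{proof}
Let $\psi=\Gamma'/\Gamma$. From $\frac{d}{dz}\log G(1+z)=z\psi(1+z)-z+\text{const}$, see \cite[(5.17.4)]{DLMF}, we get
\[
\Upsilon_\beta''(z)=-\frac{\psi(1+z/\gamma)}{\gamma}+\frac{\psi'(1+z/\gamma)}{2\gamma^2}+\int_0^\infty\left(\frac x2-1+\frac x{e^x-1}\right)\frac{e^{-xz}}{e^{\gamma x}-1}\,dx .
\]
This has two consequences. First, $\Upsilon_\beta''(z+\gamma N)=-\gamma^{-1}\log N+o(1)$, locally uniformly in $z$. Second, for $\Re(v)>0$,
\begin{align*}
\Upsilon_\beta''(v-\gamma)-\Upsilon_\beta''(v)&=\frac1v+\frac1{2v^2}+\int_0^\infty\left(\frac x2-1+\frac x{e^x-1}\right)e^{-xv}\,dx\\
&=\int_0^\infty\frac{xe^{-xv}}{1-e^{-x}}\,dx=\psi'(v).
\end{align*}
Let $f_N(z)=\sum_{j=0}^{N-1}\log\Gamma(z+\gamma j+1)$. Telescoping gives
\[
f_N''(z)=\Upsilon_\beta''(1-\gamma+z)+\gamma^{-1}\log N+o(1),
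\]
locally uniformly in $\Re(z)>-1$. By \eqref{eq:Z},
\[
\log\frac{Z_N(\tau)}{Z_N(0)}=f_N(\tau+\bar\tau)-f_N(\tau)-f_N(\bar\tau)+f_N(0)=|\tau|^2\int_0^1\!\!\int_0^1f_N''(u\tau+v\bar\tau)\,du\,dv .
\]
The same double integral applied to $\Upsilon_\beta''(1-\gamma+\cdot)$ equals $A_\beta(\tau)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:conv} and \eqref{eq:const}]
Take $\tau=s+\delta$. The expectation in \eqref{eq:reduction} is $N^{2h}\E[|\T_N|^{2h}]$. By Proposition \ref{Mart} with $p=\max(1,2h)$, we have $\E[|\T_N|^{2h}]\to\E[|\X_\beta(\tau)|^{2h}]<\infty$. Now apply Lemma \ref{Asymp} at $s+\delta$ and at $\delta$, and use $|s+\delta|^2-|\delta|^2=s(s+\delta+\bar\delta)$.
\end{proof}

\section{Proof of the explicit formula in Theorem \ref{Main}}

Let $P_\kappa$ be the Jack polynomial with parameter $1/\gamma$. We use three standard facts; see \cite[Chapter VI]{Macdonald}, or \cite{OO} for our parametrisation. In $N$ variables, $\kappa$ ranges over partitions with at most $N$ parts.
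\begin{itemize}
\item[(J1)] $P_\kappa(z_1,\dots,z_N)$ is symmetric and homogeneous, and its lexicographically leading term is $z_1^{\kappa_1}\cdots z_N^{\kappa_N}$. Moreover $P_{\kappa+(1^N)}=z_1\cdots z_NP_\kappa$.
\item[(J2)] There are constants $b_\kappa>0$ such that, for all $M$ and $N$,
\[
\prod_{j=1}^M\prod_{k=1}^N(1-t_jz_k)^{-\gamma}=\sum_\kappa b_\kappa P_\kappa(\mathbf t)P_\kappa(\mathbf z),
\]
the sum being over partitions with at most $\min(M,N)$ parts.
\item[(J3)] We have
\[
(z_1+\dots+z_N)^n=\sum_{|\kappa|=n}\frac{n!\,P_\kappa(\mathbf z)}{\prod_{\Box\in\kappa}(\alpha+\gamma\ell+1)},\qquad P_\kappa(1^N)=\prod_{\Box\in\kappa}\frac{\gamma N+\alpha'-\gamma\ell'}{\alpha+\gamma\ell+\gamma}.
\]
\end{itemize}
In any number of variables, write $\widehat P_\kappa=P_\kappa/P_\kappa(1,\dots,1)$.

If $f$ is a symmetric polynomial, then \eqref{eq:w} defines $(\Lambda f)(\by)$ for every $\by\in\mathbb C^{N+1}$, and this construction commutes with affine maps of $\mathbb C$. For the elementary symmetric polynomials, \eqref{eq:w} says
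\begin{equation}\label{eq:er}
e_r(\bx)=\sum_jw_j\,e_r(y_1,\dots,y_{j-1},y_{j+1},\dots,y_{N+1}).
\end{equation}
So $\Lambda f$ is again a symmetric polynomial.

The next lemma is the formula of \cite[Section 6]{OO}. We give a direct proof, using the device that Macdonald applies to his difference operators: a triangular operator that acts symmetrically on the Cauchy kernel is diagonal.

\begin{lem}\label{OO}
If $\kappa$ has at most $N$ parts, then $\Lambda\widehat P_\kappa=\widehat P_\kappa$, where the right side is taken in $N+1$ variables.
\end{lem}

\begin{proof}
Write $\Lambda P_\kappa=\sum_\mu c_{\kappa\mu}P_\mu$, and put $c_{\kappa\mu}=0$ if $\kappa$ has $N+1$ parts. By (J1), $P_\kappa$ is a linear combination of products $\prod_re_r^{\mu_r-\mu_{r+1}}$ with $\mu\le\kappa$ in lexicographic order. By \eqref{eq:er}, $e_r(\bx)$ involves only monomials of $e_r(\by)$. Hence $c_{\kappa\mu}=0$ unless $\mu\le\kappa$.

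Let $(v_k)$ be an independent copy of $(w_j)$. We use the Dirichlet integral
\[
\prod_{k=1}^{N+1}B_k^{-\gamma}=\E\Big[\Big(\sum_kv_kB_k\Big)^{-\gamma(N+1)}\Big],\qquad B_k>0 .
\]
For small $\mathbf t,\by\in\mathbb R^{N+1}$, apply (J2), then \eqref{eq:w} at each $z=1/t_k$, and then this integral:
\begin{align*}
\sum_{\kappa,\mu}b_\kappa c_{\kappa\mu}P_\kappa(\mathbf t)P_\mu(\by)
&=\E\Big[\prod_{k=1}^{N+1}\prod_{l=1}^N(1-t_kx_l)^{-\gamma}\Big]\\
&=\prod_{j,k}(1-t_ky_j)^{-\gamma}\;\E\Big[\prod_k\Big(\sum_j\frac{w_j}{1-t_ky_j}\Big)^{-\gamma}\Big]\\
&=\prod_{j,k}(1-t_ky_j)^{-\gamma}\;\E\Big[\Big(\sum_{j,k}\frac{v_kw_j}{1-t_ky_j}\Big)^{-\gamma(N+1)}\Big].
\end{align*}
The last line is unchanged when $\mathbf t$ and $\by$ are swapped. Comparing Taylor coefficients gives $b_\kappa c_{\kappa\mu}=b_\mu c_{\mu\kappa}$, so the triangular matrix $(c_{\kappa\mu})$ is diagonal. Finally, $\by=(1,\dots,1)$ forces $\bx=(1,\dots,1)$, which fixes the constant.
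\end{proof}

\begin{prop}\label{Jack}
Let $\boldsymbol\xi=(\xi_1,\dots,\xi_N)$. If $\kappa$ has at most $N$ parts and $\kappa_1<2\Re(\tau)+1$, then
\begin{equation}\label{eq:jack}
\E_N^{(\tau)}\left[\widehat P_\kappa(\boldsymbol\xi)\right]=\prod_{\Box\in\kappa}\frac{\tau+\gamma\ell'-\alpha'}{\tau+\bar\tau+\gamma\ell'-\alpha'}.
\end{equation}
\end{prop}

\begin{proof}
We show by induction on $N\ge0$ that, whenever $\kappa_1<\Re(a+b)+1$,
\[
I_N^{a,b}\left[\widehat P_\kappa(\boldsymbol\xi)\right]=\prod_{j=1}^NK_{j-1}(a-\kappa_j,b).
\]
The integral converges because $P_\kappa$ has degree $\kappa_1$ in each variable, and the case $N=0$ is trivial. Let $\kappa$ have at most $N+1$ parts, and put $m=\kappa_{N+1}$ and $\mu=\kappa-(m^{N+1})$. Then $\mu$ has at most $N$ parts and $\mu_1<\Re(a-m+b)+1$. By (J1), and then by Lemma \ref{OO} and Proposition \ref{Key},
\[
I_{N+1}^{a,b}\left[\widehat P_\kappa(\boldsymbol\xi)\right]=I_{N+1}^{a-m,b}\left[\widehat P_\mu(\boldsymbol\xi)\right]=K_N(a-m,b)\,I_N^{a-m,b}\left[\widehat P_\mu(\boldsymbol\xi)\right].
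\]
Since $a-m-\mu_j=a-\kappa_j$, this completes the induction.

Now take $(a,b)=(\tau,\bar\tau)$ and divide by \eqref{eq:Z}. The ratio $K_{j-1}(\tau-\kappa_j,\bar\tau)/K_{j-1}(\tau,\bar\tau)$ is the contribution of row $j$ to \eqref{eq:jack}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:explicit}]
Let $\Re(\tau)>0$, let $0\le n<2\Re(\tau)+1$ be an integer, and let $N\ge n$. The average of the $\xi_k$ is $(1+\ii\T_N)/2$. So (J3) and \eqref{eq:jack} give
\[
\E\left[\left(\frac{1+\ii\T_N}2\right)^n\right]=n!\sum_{|\kappa|=n}\prod_{\Box\in\kappa}\frac{\gamma+(\alpha'-\gamma\ell')/N}{(\alpha+\gamma\ell+1)(\alpha+\gamma\ell+\gamma)}\cdot\frac{\tau+\gamma\ell'-\alpha'}{\tau+\bar\tau+\gamma\ell'-\alpha'}.
\]
Let $N\to\infty$, using Proposition \ref{Mart}. Then transpose $\kappa$, which exchanges $\alpha$ with $\ell$ and $\alpha'$ with $\ell'$. With $\mathsf Y=(1+\ii\X_\beta(\tau))/2$ we obtain
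\[
\E\left[\mathsf Y^n\right]=n!\sum_{|\kappa|=n}\frac1{[4\Re(\tau)/\beta]^{(\gamma)}_\kappa}\prod_{\Box\in\kappa}\frac{\gamma\alpha'+\tau-\ell'}{(\gamma(\alpha+1)+\ell)(\gamma\alpha+\ell+1)}.
\]
By the binomial theorem, $\X_\beta(\tau)^m=\ii^m(1-2\mathsf Y)^m=\ii^m\sum_{n\le m}(-m)_n2^n\mathsf Y^n/n!$. Hence, for every integer $0\le m<2\Re(\tau)+1$,
\begin{equation}\label{eq:general}
\E\left[\X_\beta(\tau)^m\right]=\ii^m\sum_{|\kappa|\le m}\frac{(-m)_{|\kappa|}2^{|\kappa|}}{[4\Re(\tau)/\beta]^{(\gamma)}_\kappa}\prod_{\Box\in\kappa}\frac{\gamma\alpha'+\tau-\ell'}{(\gamma(\alpha+1)+\ell)(\gamma\alpha+\ell+1)}.
\end{equation}
For real $\tau$ and $m=2h$ this is \eqref{eq:explicit}. The proof of Theorem \ref{Main} is complete.
\end{proof}

\section{On the range $-\frac12<s+\Re(\delta)\le0$}\label{Range}

In this range $\T_1$ is not integrable. By interlacing it is still bounded given $\F_N$, so its conditional moments exist and \eqref{eq:mart} holds. Almost sure convergence of $\T_N$ is known from \cite{AN21}. Convergence of the moments was proved for $\beta=2$ in \cite{AKW,BW}. The following argument gives both for every $\beta$.

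\begin{prop}
Let $-\frac12<\Re(\tau)\le0$ and $0<p<2\Re(\tau)+1$. Then $\T_N$ converges almost surely to a limit $\X_\beta(\tau)$, and $\E[|\T_N|^p]\to\E[|\X_\beta(\tau)|^p]<\infty$. Consequently \eqref{eq:conv} holds whenever $\Re(\delta)>-\frac12$ and $0\le h<s+\Re(\delta)+\frac12$.
\end{prop}

\begin{proof}
Below, $C$ denotes constants depending only on $\beta$ and $p$. Let $V_{N,k}=\E[\T_1^k\mid\F_N]$ and $S_r=\sum_j(x_j^{(N)})^r$. By Lemma \ref{OO}, and (J2) with $M=1$,
\[
V_{N,k}=\widehat P_{(k)}\left(\bx^{(N)}\right)=\frac{k!\,g_k}{(\gamma N)_k},\qquad\text{where}\quad\sum_{k\ge0}g_kt^k=\exp\Big(\gamma\sum_{r\ge1}\frac{S_rt^r}{r}\Big).
\]
We have $2g_2=\gamma^2S_1^2+\gamma S_2$, and $|S_r|\le S_2^{r/2}$ for $r\ge2$. Hence $g_4\le Cg_2^2$. Since $(\gamma N)_4\ge((\gamma N)_2)^2$, it follows that $V_{N,4}\le CV_{N,2}^2$.

Let $M_N=\E[|\T_1|^p\mid\F_N]$. H\"older's inequality gives $V_{N,2}^{4-p}\le M_N^2V_{N,4}^{2-p}$. Together with \eqref{eq:mart}, this yields
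\[
|\T_N|^p\le V_{N,2}^{p/2}\le CM_N .
\]
As $|\T_1|^p$ is integrable, $(M_N)$ is uniformly integrable and converges almost surely. So $(|\T_N|^p)$ is uniformly integrable, and $L=\limsup_NV_{N,2}$ is almost surely finite.

The variable $L$ is measurable with respect to $\F_\infty=\bigcap_N\F_N$. For every $n$,
\[
\E[\T_1^2\wedge n\mid\F_\infty]=\lim_{N\to\infty}\E[\T_1^2\wedge n\mid\F_N]\le L .
\]
Thus $\T_1\mathbf 1_{L\le R}\in L^2$ for every $R$, and $\T_N\mathbf 1_{L\le R}=\E[\T_1\mathbf 1_{L\le R}\mid\F_N]$ converges almost surely. Letting $R\to\infty$ shows that $\T_N$ converges almost surely, and uniform integrability gives convergence of the moments. The last assertion follows from \eqref{eq:reduction} and Lemma \ref{Asymp} as before.
\end{proof}

\end{document}
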